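\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\begin{document}
\title[Improper continued fractions]{Ergodicity and finite invariant measures for improper continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Iwasawa continued fractions whose fundamental domain may touch the unit sphere, so that the Gauss map may have neutral points. Assuming only that the modular group is discrete, we prove that there are finitely many ergodic components and that, in every dimension other than one, each carries an absolutely continuous invariant \emph{probability} measure. We prove ergodicity when no neutral point is rational and either the system is complete or its domain has porous boundary. In particular, the nearest-integer algorithms of the Lipschitz quaternions and of the Leech lattice are ergodic, and even exact.
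\end{abstract}
\maketitle

\section{Introduction}
Many continued fraction algorithms alternate two moves: an inversion in the unit sphere, and a return to a fundamental domain $K$ of a lattice. The statistics of the digits are governed by the resulting Gauss map $T:K\to K$. For the complex algorithm of A. Hurwitz this map was analysed by Nakada \cite{N}. In \cite{LV1}, Lukyanenko and Vandehey introduced \emph{Iwasawa continued fractions}, a framework which covers such algorithms on Euclidean spaces and on Heisenberg groups. They proved that $T$ is ergodic if the system is discrete, complete and proper\footnote{These terms are defined in subsection \ref{system}. For incomplete systems with central symmetries, \cite{LV1} bounds the number of ergodic components.}. In \cite{LV3} they obtained exactness for a family of proper systems with a finite range property.

\bigskip

Properness means that $K$ stays away from the unit sphere, and it makes $T$ uniformly expanding. Some of the most natural algorithms do not have this property. If a quaternion is reduced by rounding its four coordinates, then $K$ is a cube whose sixteen vertices lie on the unit sphere, and no iterate of $T$ is uniformly expanding. The ergodicity of such \emph{improper} systems was left open in \cite{LV1}, as was the question of when the invariant measure is finite.

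\bigskip

The general results on improper systems that we know of concern convergence of the expansion. It was proved by Dani and Nogueira \cite{DN} over the Gaussian integers, and by Lukyanenko and Vandehey \cite{LV2} for a wide class of higher-dimensional systems, through a study of orbits which approach the unit sphere. Ergodic properties have been obtained for particular maps. On the line, the even and the backward continued fractions are ergodic with infinite invariant measure (see \cite{S}). In the plane, Tanaka \cite{T} treated the algorithm of J. Hurwitz by means of an explicit dual algorithm. There is also a theory of multi-dimensional maps with indifferent periodic points, due to Yuri \cite{Y}, which assumes a finite range structure.

\bigskip

A general improper system presents two obstacles. The domain $K$ is an arbitrary Borel set, so there is no Markov structure. Moreover, $K$ may touch the sphere along a large set, and nothing is assumed about the orbits which linger there.

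\bigskip

In this paper we deal with both obstacles by using the discreteness of the modular group. Theorem \ref{main} holds for every discrete system. It gives finitely many ergodic components, a pointwise bound for the invariant densities, and finiteness of the invariant measures in all dimensions but one. Thus the infinite measures seen on the line have no higher-dimensional counterpart. Theorem \ref{erg} extends the ergodic theorem of \cite{LV1} to all improper systems without rational neutral points, and it removes completeness when $\partial K$ is porous. By Corollary \ref{cor}, these conditions hold for the nearest-integer algorithm of every lattice with integral squared norms and covering radius at most one. We do not know whether ergodicity can fail when a neutral point is rational.

\bigskip

Section \ref{prelim} collects the facts that we need from hyperbolic geometry. In section \ref{results} we define the systems, construct an induced map and state the results. The proofs are in section \ref{proofs}. Section \ref{examples} treats nearest-integer algorithms.

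\section{Preliminaries}\label{prelim}
\subsection{The boundary of a rank one space}
Let $\HH$ be a rank one symmetric space of non-compact type, $G$ its isometry group and $\infty$ a boundary point. The set $X=\partial\HH\setminus\{\infty\}$ is a nilpotent group. It is $\R^Q$ if $\HH$ is a real hyperbolic space, and a complex, quaternionic or octonionic Heisenberg group otherwise. The following facts are standard; see \cite{CDKR, LV1}.

There are coordinates $x=(z,v)$ on $X$, with $v$ absent in the Euclidean case, in which left translations are affine and dilations are given by $\delta_r(z,v)=(rz,r^2v)$. The gauge $|x|=(|z|^4+|v|^2)^{1/4}$ defines a metric $d(x,y)=|y^{-1}x|$ with connected balls. We normalize Lebesgue measure $\lambda$ so that $\lambda(B(x,r))=r^Q$. In the non-Euclidean cases $Q\ge4$. We identify $\HH$ with $X\times(0,\infty)$. For $w=(x,t)\in\HH$ and $y\in X$ with $y^{-1}x=(z,v)$, we put
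$$\hgt(w)=t,\qquad d(w,y)=\big((|z|^2+t^2)^2+|v|^2\big)^{1/4}.$$
Every $g\in G$ has a conformal derivative $|g'|$ on $X$. Its Jacobian is $|g'|^Q$, and
\begin{equation}\label{mob}
d(gx,gy)^2=|g'(x)||g'(y)|\,d(x,y)^2,\qquad \frac{d(gw,gy)^2}{\hgt(gw)}=|g'(y)|\frac{d(w,y)^2}{\hgt(w)}.
\end{equation}
If $g\infty=\infty$, then $|g'|$ is constant and $g$ multiplies heights by this constant. Otherwise there is $r_g=r_{g^{-1}}>0$ such that
\begin{equation}\label{pole}
|g'(x)|=\frac{r_g^2}{d(x,g^{-1}\infty)^2}=\frac{d(gx,g\infty)^2}{r_g^2},\qquad \frac{\hgt(gw)}{\hgt(w)}=\frac{r_g^2}{d(w,g^{-1}\infty)^2}.
\end{equation}
We measure distortion by
$$U(g,x):=\frac1{d(gx,g\infty)},$$
which is $0$ if $g\infty=\infty$.
\begin{lemma}\label{U}
Whenever the points involved and their images are finite:
\begin{enumerate}
\item $U(gf,x)\le U(g,fx)+U(f,x)/|g'(fx)|$;
\item $U(g,x)\,d(gx,g\xi)\le 1+(|g'(\xi)|/|g'(x)|)^{1/2}$;
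\item if $U(g,x)\,d(y,gx)\le\frac12$, then $\frac14\le|(g^{-1})'(y)|\,|g'(x)|\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three claims are clear if $g\infty=\infty$, so let $c=g^{-1}\infty\in X$. For (1), put $y=fx$ and $p=f\infty$. We may assume $p\ne\infty,c$. Then
$$U(gf,x)=\frac{d(y,c)\,d(p,c)}{r_g^2\,d(y,p)}\le\frac{d(y,c)}{r_g^2}+\frac{d(y,c)^2}{r_g^2\,d(y,p)},$$
which is (1). Claims (2) and (3) follow from \eqref{pole} and the triangle inequality with vertex $g\infty$.
\end{proof}

\subsection{Lattices and cusps}
For a discrete group $\Gamma\subset G$ and $\xi\in\partial\HH$, let $\Gamma^1_\xi$ be the group of elements which fix $\xi$ and preserve the horospheres at $\xi$. For $\xi\in X$ this means that $g\xi=\xi$ and $|g'(\xi)|=1$. In coordinates which place $\xi$ at infinity, $\Gamma^1_\xi$ is a discrete group of isometries of $X$. We call $\xi$ a \emph{cusp} if $\Gamma_\xi^1$ is infinite. The next theorem is classical.
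\begin{theorem}\label{lat}
Suppose that $\Gamma$ is a lattice in $G$ and that $\infty$ is a cusp.
\begin{enumerate}
\item The stabilizer $\Gamma_\xi$ of a cusp $\xi$ equals $\Gamma^1_\xi$ and acts cocompactly on $\partial\HH\setminus\{\xi\}$.
\item There is a function $s$ from the cusps in $X$ to $(0,1]$ such that
\begin{equation}\label{size}
s(g\xi)=|g'(\xi)|\,s(\xi),\qquad d(\xi,\xi')^2\ge s(\xi)s(\xi'),
\end{equation}
for all $g\in\Gamma$ with $g\xi\ne\infty$ and all $\xi'\ne\xi$.
\item The orbit $\Gamma\infty$ is dense, $\Gamma$ acts ergodically on $(X,\lambda)$, and for almost every $x$ the infimum of $d(x,c)/s(c)$ over $c\in\Gamma\infty\cap X$ is zero.
\end{enumerate}
\end{theorem}
For (1) and (2) see \cite{B, GR}. Up to a constant factor, $s$ records the sizes of an equivariant family of disjoint horoballs $\{w:d(w,\xi)^2<s(\xi)\hgt(w)\}$. Part (3) follows from the ergodicity of the geodesic flow \cite{M}, which makes almost every ray go arbitrarily deep into the horoballs based in $\Gamma\infty$. By \eqref{size}, a bounded set contains only finitely many cusps with $s$ above a given positive level.

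\section{Invariant measures for continued fractions with neutral points}\label{results}
\subsection{The continued fraction system}\label{system}
A \emph{discrete Iwasawa continued fraction} is given by:
\begin{itemize}
\item a group $Z\subset G$ which fixes $\infty$ and acts on $X$ by isometries;
\item a Borel set $K\subset\{|x|\le1\}$ such that almost every point of $X$ lies in $aK$ for exactly one $a\in Z$;
\item an inversion $\iota\in G$, which exchanges $0$ and $\infty$ and has $|\iota'(x)|=|x|^{-2}$.
\end{itemize}
The modular group $\Gamma=\langle Z,\iota\rangle$ is required to be discrete. The Gauss map is
$$Tx=a^{-1}\iota x,\qquad\text{where } \iota x\in aK,\ a\in Z.$$
The system is \emph{proper} if $\sup_K|x|<1$, and \emph{complete} if $\Gamma_\infty=Z$. We assume neither. The points of $\Gamma\infty$ are called \emph{rational}.

Fix a $\Gamma$-invariant Borel set $X_0\subset X$ of full measure which misses the unit sphere, and whose points lie in $aK$ for exactly one $a$. Points of $K_0:=K\cap X_0$ are called \emph{regular}, and we regard $T$ as a map of $K_0$. For a regular point $x$ we write
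$$x_n:=T^nx=g_nx,\qquad g_n=\gamma_n\cdots\gamma_1,\qquad D_n(x):=|g_n'(x)|=\prod_{j<n}|x_j|^{-2}.$$
The $\gamma_j\in Z\iota$ are the \emph{letters} of $x$. The sequence $D_n(x)$ is strictly increasing, so the cosets $Zg_n$ are distinct. The translates of $\overline{K_0}$ form a locally finite closed cover of $X$. This has the following consequence.
\begin{itemize}
\item[(F)] Let $\xi\in X\setminus\{0\}$. The regular points close enough to $\xi$ have only finitely many different first letters $\gamma$, and each of these satisfies $\gamma\xi\in\overline{K_0}$.
\end{itemize}
We call $\xi\in X$ \emph{neutral} if, for every $k$, there is a sequence of regular points $x\to\xi$ with $D_k(x)\to1$. The set $\mathcal N$ of neutral points lies in $\overline{K_0}\cap\{|x|=1\}$. In particular it is empty for a proper system.

\subsection{Plan of the proof and the main results}
We proceed in four steps.
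\begin{enumerate}
\item We show that $\mathcal N$ is a finite set of cusps and that $\Gamma$ is a lattice.
\item We induce away from these cusps. The induced map $\hat T$ has bounded distortion and a uniformly expanding iterate.
\item We obtain bounded invariant densities for $\hat T$ by counting elements of $\Gamma$, and we transfer them to $T$.
\item We prove ergodicity by following orbits which start close to a rational point.
\end{enumerate}
\subsubsection{The induced map}
Step (1) is carried out in Lemmas \ref{neutral} and \ref{lattice}. It makes Theorem \ref{lat} available, and shows that the index $[\Gamma_\infty:Z]$ is finite. Let $s_0$ be the minimum of $s$ on $\mathcal N\cup\{0\}$, and set
$$\Xi:=\{\xi\text{ a cusp}:\ |\xi|\le1,\ s(\xi)\ge s_0\},\qquad\rho(x):=\dist(x,\Xi).$$
The set $\Xi$ is finite and contains $\mathcal N\cup\{0\}$. Hence $\rho(x)\le|x|\le1$ on $K$. A regular point $x$ is not a cusp, since otherwise $s(x_n)$ would increase strictly while taking finitely many values. So $\rho>0$ on $K_0$.

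By (F) and \eqref{size}, we can fix $\eta\in(0,1)$ with the following property.
\begin{itemize}
\item[(N)] If $x$ is regular, $\xi\in\Xi\setminus\{0\}$ and $d(x,\xi)<\eta$, then $g_1\xi\in\Xi$. Moreover, $\xi$ and $g_1\xi$ are the unique points of $\Xi$ nearest to $x$ and to $Tx$ respectively.
\end{itemize}
Put
$$W:=\{x\in K_0:\dist(x,\Xi\setminus\{0\})<\eta\},\qquad Y:=K_0\setminus W,$$
$$\tau(x):=1+\min\{n\ge0:x_n\in Y\},\qquad\hat Tx:=T^{\tau(x)}x.$$
Thus $\hat T$ is a jump transformation in the sense of Schweiger \cite{S}. Lemma \ref{induced} shows that $\tau$ is finite. As usual, a $\hat T$-invariant measure $\hat\mu$ gives the $T$-invariant measure
\begin{equation}\label{pull}
\mu=\sum_{n\ge0}T^n_*\big(\hat\mu|_{\{\tau>n\}}\big).
\end{equation}

\subsubsection{The main results}
A set $E\subset K_0$ is \emph{invariant} if $T^{-1}E=E$. The letter $C$ denotes constants which depend only on the system.
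\begin{theorem}\label{main}
For every discrete Iwasawa continued fraction, $K$ is the union, up to a null set, of finitely many disjoint invariant sets $E_1,\dots,E_l$ of positive measure, on each of which $T$ is ergodic with respect to $\lambda$. Each $E_i$ carries a non-zero conservative invariant measure $\mu_i=h_i\lambda$ with
$$h_i(x)\le\frac{C}{\rho(x)^Q}.$$
If $X\ne\R$, then every $\mu_i$ is finite.
\end{theorem}
A set $P\subset X$ is \emph{porous} if there is $\eps>0$ such that every ball of radius $r\le1$ contains a ball of radius $\eps r$ which misses $P$. The boundary of a polytope in $\R^Q$ is an example.
\begin{theorem}\label{erg}
Suppose in addition that no neutral point is rational.
\begin{enumerate}
\item We have $l\le[\Gamma_\infty:Z]$. In particular, a complete system is ergodic.
\item If $\partial K$ is porous, then $l=1$ and $\mu_1$ is equivalent to $\lambda|_K$. If also $X\neq\R$, then $(T,\mu_1)$ is exact, and hence mixing.
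\end{enumerate}
\end{theorem}
For nearest-integer algorithms all the hypotheses can be checked at once.
\begin{corollary}\label{cor}
Let $L\subset\R^Q$, $Q\ge2$, be a lattice of covering radius at most $1$ with $|a|^2\in\Z$ for all $a\in L$. Let $O$ be an orthogonal map preserving $L$, and let $K$ be the Voronoi cell of $0$. Then the map
$$T:K\to K,\qquad Tx=\frac{Ox}{|x|^2}\bmod L,$$
has an exact invariant probability measure equivalent to Lebesgue measure on $K$.
\end{corollary}
\begin{proof}
By Lemma \ref{integral}, the system is discrete and every rational point of $\R^Q$ is at distance less than $1$ from $L$. A neutral point lies in $\overline K$ and on the unit sphere, so its distance from $L$ equals $1$. Since $K$ is a polytope, Theorems \ref{main} and \ref{erg} apply.
\end{proof}

\section{Proofs}\label{proofs}
\subsection{Technical lemmas}
\begin{lemma}\label{count}
For every $M\ge1$ there is $C_M$ with the following property. If $B$ is a ball of radius $r$ and $\ell>0$, then at most $C_M(1+r/\ell)^Q$ elements $g\in\Gamma$ admit a point $x\in B$ with
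$$|gx|\le1,\qquad\ell\le|g'(x)|^{-1}\le M\ell,\qquad U(g,x)\le M.$$
\end{lemma}
\begin{proof}
The point $w=(gx,1)$ is at bounded hyperbolic distance from $o=(0,1)$. Since $U(g,x)\le M$, formula \eqref{pole} shows that $\hgt(g^{-1}w)$ is comparable to $\ell$. By \eqref{mob}, so is $d(g^{-1}w,x)$. Hence $g^{-1}o$ is at bounded distance from $B\times\{\ell\}$. The latter set is covered by $C(1+r/\ell)^Q$ hyperbolic balls of radius one. By discreteness, a ball of fixed radius contains $g^{-1}o$ for a bounded number of $g\in\Gamma$.
\end{proof}

\begin{lemma}\label{exit}
Let $x$ be regular, with associated elements $g_j$, and let $\xi\in X\setminus\{x\}$. If $|g_j\xi|\le1$ for all $j\ge0$, then the sequence $|g_j'(\xi)|$ is unbounded.
\end{lemma}
\begin{proof}
We have $|g_j'(\xi)|=\prod_{i<j}|g_i\xi|^{-2}\ge1$. By \eqref{mob},
$$d(x,\xi)^2\le D_j(x)\,d(x,\xi)^2\le d(x_j,g_j\xi)^2\le4,$$
so $D_j(x)$ is bounded. If $|g_j'(\xi)|$ were bounded, then $U(g_j,x)$ would be bounded by Lemma \ref{U}(2). Lemma \ref{count} would then contradict the fact that the $g_j$ are distinct.
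\end{proof}

\begin{lemma}\label{neutral}
The set $\mathcal N$ is finite and consists of cusps.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the finite set of first letters of regular points with $|x|\ge\frac12$. If $D_k(x)\le4$, then the first $k$ letters of $x$ lie in $\mathcal A$. Call a word $\mathbf w=(\gamma_1,\dots,\gamma_k)$ over $\mathcal A$ admissible if some regular point begins with it, and put
$$V_{\mathbf w}:=\{y\in X:\ |g_j'(y)|=1\text{ for }1\le j\le k\}.$$
By \eqref{pole}, this is a real algebraic set.

We claim that, for some $k$, every admissible word of length $k$ has $\#V_{\mathbf w}\le1$. If not, K\"onig's lemma gives an infinite word all of whose prefixes are admissible and have $\#V_{\mathbf w}\ge2$. A decreasing sequence of algebraic sets is eventually constant. So there are $y\ne y'$ with $|g_j'(y)|=|g_j'(y')|=1$ for all $j$. Choose $a_j\in Z$ with $|a_jg_jy|\le1$. Lemma \ref{U}(2) gives $U(a_jg_j,y)\le2/d(y,y')$. By Lemma \ref{count} the $a_jg_j$ form a finite set. This is impossible because the cosets $Zg_j$ are distinct, and the claim follows.

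Now let $\xi\in\mathcal N$. Consider the words $\mathbf w$ over $\mathcal A$ for which there are regular points $x\to\xi$ beginning with $\mathbf w$ and having $D_{|\mathbf w|}(x)\to1$. They form an infinite, finitely branching tree, and $\xi\in V_{\mathbf w}$ for each of them. By the claim, $\mathcal N$ is finite. Along an infinite branch of the tree we have $g_j\xi\in\mathcal N$ and $|g_j'(\xi)|=1$ for all $j$. The $g_j$ are distinct, and infinitely many of the points $g_j\xi$ coincide. Hence $\Gamma^1_\xi$ is infinite.
\end{proof}

\begin{lemma}\label{lattice}
The group $\Gamma$ is a lattice in $G$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of non-rational $\xi\in\overline{K_0}$ such that $|g'(\xi)|\le1$ for all $g\in\Gamma$. Such a point has $|\xi|=1$. By (F), the first letter of any regular point close to $\xi$ maps $\xi$ into $\Lambda$, with derivative one. Iterating, we see that $\Lambda\subset\mathcal N$. Thus $\Lambda$ is finite, and we can take ``close'' to mean within a fixed distance $\eta'>0$.

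We first show that, for $\xi\in\Lambda$, the group $\Gamma^1_\xi$ acts cocompactly on $\partial\HH\setminus\{\xi\}$. Let $y\in X_0$ be close to $\xi$. Then $y=ax$ with $a\in Z$, $x$ regular and $a^{-1}\xi\in\Lambda$. The letters of $x$ keep $a^{-1}\xi$ in $\Lambda$, with derivative one, as long as the two orbits are $\eta'$-close. By Lemma \ref{exit} they do not stay close forever. So some $g\in\Gamma$ satisfies
$$g\xi\in\Lambda,\qquad|g'(\xi)|=1,\qquad d(gy,g\xi)\ge\eta'.$$
The first two conditions confine $g$ to finitely many cosets $f\Gamma^1_\xi$. The third then shows that an element of $\Gamma^1_\xi$ moves $y$ into a fixed compact subset of $\partial\HH\setminus\{\xi\}$. Since $X_0$ is dense and the action is isometric in suitable coordinates, the action is cocompact.

Next, the height attains a maximum on every $\Gamma$-orbit in $\HH$. Indeed, the number of elements of $\Gamma$ which move a point by at most $1$ is constant along an orbit, while the number of such elements of $Z$ tends to infinity with the height. So the height is bounded on the orbit. Also, a compact range of heights contains finitely many orbit points modulo $Z$.

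Let $\mathcal D$ be the set of points of $\overline{K_0}\times(0,\infty)$ which have maximal height in their orbit. Then $\Gamma\mathcal D=\HH$. Suppose that $w_n\in\mathcal D$ converges to $\xi\in X$. By \eqref{pole}, $\xi\in\Lambda$. The function $b_\xi(w)=\hgt(w)/d(w,\xi)^2$ is $\Gamma^1_\xi$-invariant. If $b_\xi(w_n)\le1$, cocompactness gives $f_n\in\Gamma^1_\xi$ with $d(f_nw_n,\xi)$ bounded below by a positive constant. For large $n$ this forces $\hgt(f_nw_n)>\hgt(w_n)$, which is absurd.

Therefore $\mathcal D$ is covered by a compact set and by the finitely many horoballs $\{\hgt>1\}$ and $\{b_\xi>1\}$, $\xi\in\Lambda$. The stabilizer of each of these horoballs acts cocompactly on its boundary horosphere, so each has an image of finite volume in $\Gamma\backslash\HH$.
\end{proof}

From now on we use the induced map. Write $|\hat T'(x)|=D_{\tau(x)}(x)$.
\begin{lemma}\label{induced}
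There are $k\ge1$, $\kappa>1$ and $U_0\ge1$ such that, for every regular point $x$:
\begin{enumerate}
\item $\tau(x)<\infty$, and $\rho(x_{j+1})\ge\rho(x_j)/|x_j|$ for $0\le j<\tau(x)-1$;
\item $|\hat T'(x)|\le\rho(x)^{-2}$ and $|(\hat T^k)'(x)|\ge\kappa$; in particular $D_n(x)\to\infty$;
\item $U(g_n,x)\le U_0$ whenever $x_{n-1}\in Y$;
\item $U(g_n,x)\le C/\rho(x_n)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be a point of $\Xi$ nearest to $x$. By (N), for $0\le j<\tau(x)$ the point $g_j\xi$ is a point of $\Xi$ nearest to $x_j$. Hence, by \eqref{mob} and \eqref{size},
\begin{equation}\label{follow}
\rho(x_j)^2=D_j(x)\,|g_j'(\xi)|\,\rho(x)^2,\qquad1\le|g_j'(\xi)|\le1/s_0.
\end{equation}
Lemma \ref{exit} shows that $\tau(x)<\infty$. Applying \eqref{follow} to a single step gives the rest of (1). With $n=\tau(x)-1$ we obtain
$$|\hat T'(x)|=\frac{D_n(x)}{|x_n|^2}\le\frac{\rho(x_n)^2}{\rho(x)^2|x_n|^2}\le\frac1{\rho(x)^2}.$$
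The compact set $\overline Y$ contains no neutral point, and $D_k$ increases with $k$. So there are $k$ and $\kappa>1$ with $D_k\ge\kappa$ on $Y$. Since $x_n\in Y$, this proves (2).

Put $C_0=1+s_0^{-1/2}$. By Lemma \ref{U}(2) and \eqref{follow},
\begin{equation}\label{inblock}
U(g_j,x)\le C_0/\rho(x_j),\qquad0\le j<\tau(x).
\end{equation}
For $y\in Y$ we have $\rho(y)\ge\eta|y|$, and for a letter $\gamma$ we have $U(\gamma,y)=|y|$. So Lemma \ref{U}(1) gives
$$U(g_{\tau(x)},x)\le|x_n|+|x_n|^2C_0/\rho(x_n)\le1+C_0/\eta.$$
The times in (3) are exactly those at which $T^n$ is an iterate of $\hat T$ at $x$. Repeated use of Lemma \ref{U}(1), together with (2), gives (3) with
$$U_0=(1+C_0/\eta)\sum_{i\ge0}\kappa^{-\lfloor i/k\rfloor}.$$
For (4), split the orbit at the last such time and use (3), \eqref{inblock} and Lemma \ref{U}(1).
\end{proof}

Let $H$ be the density of the measure \eqref{pull} when $\hat\mu$ is replaced by $\lambda|_K$; that is,
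$$H(y)=\sum_{n\ge0}\ \sum_{T^nx=y,\ \tau(x)>n}D_n(x)^{-Q}.$$
For fixed $y$, distinct pairs $(x,n)$ with $T^nx=y$ have distinct elements $g_n$. Indeed, $g_n$ determines $x=g_n^{-1}y$, and then $D_n(x)$ determines $n$.
\begin{lemma}\label{H}
We have $H\le C\rho^{-Q}$ on $K_0$.
\end{lemma}
\begin{proof}
The term $n=0$ equals $1$. For a pair $(x,n)$ with $n\ge1$, let $\xi$ and $\xi'$ be the points of $\Xi$ nearest to $x$ and to $y$. Then $g_n\xi=\xi'$, and \eqref{follow} gives
$$\rho(x)\le\rho(y),\qquad D_n(x)^{-1}\le\rho(x)^2/(s_0\rho(y)^2).$$
It suffices to sum over the pairs with a given $\xi$. For these, $g_n^{-1}$ ranges over part of one coset $\Gamma_\xi f$. The map $x\mapsto\iota(\xi^{-1}x)$ sends $x$ to a point of gauge $1/\rho(x)$, and it conjugates $\Gamma_\xi$ to a discrete cocompact group of isometries of $X$. So, for $R\ge1$, at most $CR^Q$ pairs have $1/\rho(x)\le R$. Summing over $R=2^i/\rho(y)$, $i\ge0$, we get
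$$H(y)\le1+C\rho(y)^{-2Q}\sum_{i\ge0}\big(2^i/\rho(y)\big)^{-Q}\le C\rho(y)^{-Q}.$$
\end{proof}

The function $\rho^{-Q}$ just fails to be integrable. The next lemma supplies the missing gain, and it is the only place where the dimension matters.
\begin{lemma}\label{tau}
If $X\ne\R$, then $\int_K\tau\,d\lambda<\infty$.
\end{lemma}
\begin{proof}
Put $\omega=1$ in the Euclidean case and $\omega=2$ otherwise, so that $Q\ge\omega+1$. For $r=2^{-i}$, $i\ge0$, let
$$W_r=\{y\in W:r/2<\rho(y)\le r\},\qquad\eps=r^{\omega+1/2}.$$
The number $\tau(x)-1$ counts the times $j<\tau(x)$ with $x_j\in\bigcup_rW_r$. We divide the visits to $W_r$ into two kinds.

Consider first the visits with $|x_j|\le1-\eps$. By Lemma \ref{induced}(1), $\rho(x_j)$ increases with $j$, and each such visit multiplies it by at least $e^{\eps}$. So there are at most $2/\eps$ of them, and there are none unless $\rho(x)\le r$. They contribute at most $Cr^Q/\eps\le Cr^{1/2}$ to the integral.

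The other visits contribute the integral of $H$ over $\{y\in W_r:|y|>1-\eps\}$. For $\xi\in\Xi$, consider the polynomial $P(y)=1-|\xi\cdot\delta_ry|^4$, which has degree at most four. One of its coefficients has modulus at least $r^\omega/C$. If $|\xi|<1$, this is the constant term. If $|\xi|=1$, it is a linear term, because the differential of $|x|^4$ does not vanish on the unit sphere. The Remez inequality \cite{BG} states, for polynomials of degree at most four, that
$$\lambda\{|y|\le1:|P(y)|\le t\}\le C\big(t/\textstyle\sup_{|y|\le1}|P(y)|\big)^{1/4}.$$
Taking $t=4\eps$ and rescaling, we find
$$\lambda\{y\in W_r:|y|>1-\eps\}\le Cr^Q(\eps/r^\omega)^{1/4}=Cr^{Q+1/8}.$$
By Lemma \ref{H}, these visits contribute at most $Cr^{1/8}$. Both bounds are summable over $r=2^{-i}$.
\end{proof}

Put $\Phi=\log|\hat T'|$ and $\Phi_n=\sum_{j<n}\Phi\circ\hat T^j$. By Lemma \ref{induced}(2), $\Phi\in L^1(\lambda)$ and $\Phi_n\to\infty$.
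\begin{lemma}\label{density}
Every invariant set $E$ of positive measure satisfies $\int_E\Phi\,d\lambda\ge1/C$, and carries a non-zero $\hat T$-invariant measure with bounded density.
\end{lemma}
\begin{proof}
By the Lebesgue density theorem, there is a ball $B$ of radius $r$ with $\lambda(B\cap E)\ge r^Q/2$. For $t\ge1$, define a measure $\nu_t$ on $E$ by
$$\int f\,d\nu_t=\frac1t\int_{B\cap E}\ \sum_{n\ge0:\ \Phi_n(x)\le t}f(\hat T^nx)\,d\lambda(x).$$
Its density at $y$ is $t^{-1}\sum e^{-Q\Phi_n(x)}$, summed over the pairs with $x\in B\cap E$, $\hat T^nx=y$ and $\Phi_n(x)\le t$. Distinct pairs correspond to distinct elements of $\Gamma$. By Lemmas \ref{count} and \ref{induced}(3), at most $C(1+re^i)^Q$ pairs have $i\le\Phi_n(x)<i+1$. Therefore
$$\frac{d\nu_t}{d\lambda}\le\frac Ct\sum_{0\le i\le t}(e^{-i}+r)^Q\le C\Big(r^Q+\frac1t\Big).$$
Let $\hat h$ be a weak-$*$ limit of these densities in $L^\infty$ as $t\to\infty$. Then $\hat h\le Cr^Q$, and $\hat h$ vanishes outside $E$. For bounded $f$, the sum defining $\int(f\circ\hat T-f)\,d\nu_t$ telescopes, so this integral tends to zero. Hence $\hat h\lambda$ is $\hat T$-invariant. For $f=\Phi$ the inner sum exceeds $t$. Since $\Phi\in L^1(\lambda)$, we can pass to the limit and obtain
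$$r^Q/2\le\int\Phi\hat h\,d\lambda\le Cr^Q\int_E\Phi\,d\lambda.$$
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{density} and the integrability of $\Phi$, the number of disjoint invariant sets of positive measure is bounded. This gives $E_1,\dots,E_l$. Let $\hat\mu_i$ be the measure on $E_i$ provided by the same lemma, and define $\mu_i$ by \eqref{pull}. Its density is at most a constant multiple of $H$, so Lemma \ref{H} gives the pointwise bound.

Exactly one of the points $x_j$, $j<\tau(x)$, lies in $Y$. Thus $\mu_i(Y)=\hat\mu_i(K)<\infty$. Every regular orbit enters $Y$, so $\mu_i$ is conservative by Maharam's recurrence theorem \cite[\S1.1]{A}. Finally, $\mu_i(K)=\int\tau\,d\hat\mu_i$, which is finite for $X\ne\R$ by Lemma \ref{tau}.
\end{proof}

\subsection{Orbits near rational points}
Throughout this subsection, no neutral point is rational.
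\begin{lemma}\label{words}
Let $c\in X$ be rational. There are a neighbourhood $V$ of $c$ and finitely many words $(\gamma_1,\dots,\gamma_n)$, $n\ge0$, such that every regular point of $V$ begins with one of them, and each of them satisfies $g_nc=0$ and $g_jc\ne\infty$ for $j\le n$.
\end{lemma}
\begin{proof}
Suppose not. There are countably many words with the last two properties. So we can choose regular points $x^{(i)}\to c$ such that each of these words begins only finitely many $x^{(i)}$. By (F) and a diagonal argument, we may assume that for each $j$ the $j$th letter of $x^{(i)}$ is eventually constant, and that the limiting word satisfies $0<|g_jc|\le1$ for all $j\ge0$.

The numbers $s(g_jc)$ are then non-decreasing, and they take finitely many values by \eqref{size}. Hence $|g_jc|=1$ for all $j\ge j_0$, for some $j_0$. The points $T^{j_0}x^{(i)}$ now show that the rational point $g_{j_0}c$ is neutral, a contradiction.
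\end{proof}

The next lemma is an analogue of Legendre's theorem on convergents.
\begin{lemma}\label{legendre}
There is $\theta>0$ such that, if $x$ is regular, $c\in X$ is rational and $d(x,c)\le\theta s(c)$, then $g_nc=\infty$ for some $n$.
\end{lemma}
\begin{proof}
Write $c_j=g_jc$, and put $q_j=d(x_j,c_j)/s(c_j)$ as long as $c_j\ne\infty$. By \eqref{mob}, \eqref{pole} and \eqref{size}, for $j\ge1$,
\begin{equation}\label{q}
q_j=q_0\Big(\frac{D_j(x)}{|g_j'(c)|}\Big)^{1/2}=q_0\,\frac{d(x_j,g_j\infty)}{d(c_j,g_j\infty)}=q_{j-1}\frac{|c_{j-1}|}{|x_{j-1}|}.
\end{equation}
Suppose that $q_j\le4\theta$ and $c_j\notin\Xi$. Then $\dist(c_j,\Xi)\ge(s_0s(c_j))^{1/2}\ge s_0^{1/2}s(c_j)$. For small $\theta$ this gives
$$d(x_j,c_j)\le8\theta s_0^{-1/2}\rho(x_j)\le\tfrac12\min\{|x_j|,\ d(x_j,g_j\infty)\},$$
where we used Lemma \ref{induced}(4). Now \eqref{q} yields first $q_j\le2\theta$, and then $q_{j+1}\le3\theta$. Here $c_{j+1}\neq\infty$ because $0\in\Xi$.

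Thus $q_j\le4\theta$ up to and including the first time at which $c_j\in\Xi$. Such a time exists, since otherwise $q_j^2\ge q_j^2s(c_j)=q_0^2s(c)D_j(x)\to\infty$. At that time $x_j$ is within $4\theta$ of the rational point $c_j$ of the finite set $\Xi$. If $\theta$ is small, Lemma \ref{words} shows that the following letters send $c_j$ to $0$. One more letter sends it to $\infty$.
\end{proof}

\begin{lemma}\label{full}
Suppose that $\partial K$ is porous. For every ball $B_*\subset K$ there are $g\in\Gamma$ and $m\ge1$ such that $g^{-1}K\subset B_*$ and $T^m=g$ on $g^{-1}K_0$.
\end{lemma}
\begin{proof}
Choose a rational point $c$ in the interior of $B_*$ and apply Lemma \ref{words}. The finitely many maps $g_j$ which arise there are bi-Lipschitz near $c$. So the union of the sets $g_j^{-1}\partial K$ is porous near $c$. For small $r$, choose a ball $B\subset B(c,r)$ of radius $\eps r$ which misses this union, with $\eps>0$ independent of $r$.

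Take a regular point of $B$ and the word $(\gamma_1,\dots,\gamma_n)$ from Lemma \ref{words} with which it begins. Since $B$ is connected, $g_jB\subset K$ for all $j\le n$. Hence $T^n=g_n$ on $B\cap K_0$. The set $g_nB$ contains a ball of radius comparable to $r$, at distance $O(r)$ from $g_nc=0$. By \eqref{mob}, $\iota g_nB$ contains a ball of radius comparable to $1/r$. For small $r$ it therefore contains a translate $aK$. Take $g=a^{-1}\iota g_n$ and $m=n+1$.
\end{proof}

\begin{lemma}\label{grow}
Suppose that $\partial K$ is porous, and let $A\subset K_0$ be a Borel set with $\hat\mu_1(A)>0$. Then $\liminf_{n\to\infty}\lambda(K\setminus T^nA)=0$.
\end{lemma}
\begin{proof}
By porosity, the $r$-neighbourhood of $\partial K$ has measure at most $Cr^{\alpha}$ for some $\alpha>0$.\footnote{Let $v(r)$ be this measure, and take a maximal $2r$-separated subset of $\partial K$. The balls of radius $3r$ about its points cover the neighbourhood. The balls of radius $r$ are disjoint, and each contains a ball of radius $\eps r/2$ at distance at least $\eps r/2$ from $\partial K$. So $v(\eps r/2)\le(1-(\eps/6)^Q)v(r)$.} Put
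$$\psi(x)=\max_{0\le j<\tau(x)}\log^+\frac1{\dist(x_j,\partial K)}.$$
For $j<\tau(x)$ we have $\rho(x_j)\ge\rho(x)$. Treating the set $\{\rho<r\}$ separately and using Lemma \ref{H} on its complement, we get
$$\lambda\{\psi>t\}\le Cr^Q+Cr^{-Q}e^{-\alpha t}.$$
With $r^{Q}=e^{-\alpha t/2}$, this shows that $\hat\mu_1\{\psi>t\}\le Ce^{-\alpha t/2}$.

Let $\beta=(\log\kappa)/k$, and let $F_n(M)$ be the set of $x$ such that
$$\psi(\hat T^{n-i}x)\le M+\beta i\qquad\text{for }0\le i\le n.$$
By invariance, the complement of $F_n(M)$ has $\hat\mu_1$-measure at most $Ce^{-\alpha M/2}$, for every $n$. So there are $M$ and a Lebesgue density point $x$ of $A$ which belongs to $F_n(M)$ for infinitely many $n$.

For such an $n$, write $\hat T^nx=x_N$ and put
$$\delta=\min\{1/(2U_0),\ e^{-M}/(2\kappa)\},\qquad B_N=B(x_N,\delta).$$
Then $B_N\subset K$. Let $j<N$, and suppose that time $j$ belongs to the passage which starts at $\hat T^{n-i}x$, where $i\ge1$. By Lemma \ref{induced}(2), $D_j(x)/D_N(x)\le\kappa e^{-\beta i}$. Apply Lemma \ref{induced}(3) to the orbit of $x_j$, and then Lemma \ref{U}(3). This gives
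$$g_jg_N^{-1}B_N\subset B(x_j,2\kappa\delta e^{-\beta i})\subset K.$$
Hence $T^N=g_N$ on the regular points of $g_N^{-1}B_N$. This set lies in $B(x,2\delta/D_N(x))$ and has comparable measure, and $g_N$ has bounded distortion on it. Since $x$ is a density point of $A$, we conclude that $\lambda(B_N\setminus T^NA)\to0$.

Along a subsequence, the balls $B_N$ contain a common ball $B_*$. With $m$ as in Lemma \ref{full}, we obtain $\lambda(K\setminus T^{N+m}A)\to0$ along this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
(1) As in \cite{LV1}, the idea is to make equivalent orbits meet after a deep excursion into the cusp. Put $m=[\Gamma_\infty:Z]$ and suppose that $l>m$. By Theorem \ref{lat}(3), there are $x\in X_0$, elements $f_1,\dots,f_{m+1}\in\Gamma$ with $f_ix\in E_i$, and rational points $c\to x$ with $d(x,c)/s(c)\to0$. Along this sequence
$$\frac{d(f_ix,f_ic)}{s(f_ic)}=\frac{d(x,c)}{s(c)}\Big(\frac{|f_i'(x)|}{|f_i'(c)|}\Big)^{1/2}\longrightarrow0.$$
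So we can fix $c$ such that Lemma \ref{legendre} applies to all the pairs $(f_ix,f_ic)$. It gives elements $u_i\in\Gamma$ such that $u_ic=\infty$ and $u_ix$ lies on the forward orbit of $f_ix$. The $u_i$ belong to one coset $\Gamma_\infty u$. Hence two of them, say $u_i$ and $u_j$, belong to the same coset of $Z$. The regular points $u_ix\in E_i$ and $u_jx\in E_j$ are then $Z$-equivalent, and so they are equal. This is a contradiction.

(2) Let $\Sigma=\{x\in E_1:h_1(x)>0\}$. Since $\hat\mu_1\le\mu_1$, we have $\hat\mu_1(\Sigma)>0$. Since $\mu_1$ is invariant and $T$ maps null sets to null sets, $T^n\Sigma\subset\Sigma$ up to a $\lambda$-null set. By Lemma \ref{grow}, $\Sigma$ has full measure in $K$. Thus $l=1$ and $\mu_1$ is equivalent to $\lambda|_K$.

Finally, let $X\ne\R$ and normalize $\mu_1$ to be a probability measure. If $\mu_1(A)>0$, then \eqref{pull} and the invariance of $\hat\mu_1$ show that $\hat\mu_1(T^jA)>0$ for some $j$. By Lemma \ref{grow}, the non-decreasing sequence $\mu_1(T^nA)$ tends to $1$. If $A$ belongs to the tail $\sigma$-algebra, this sequence is constant, so $\mu_1(A)=1$. Hence $T$ is exact.
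\end{proof}

\section{Nearest-integer algorithms and examples}\label{examples}
\subsection{Verification of the hypotheses}
It remains to prove the lemma used in Corollary \ref{cor}. We represent unit spheres by roots of a Lorentzian lattice, as in Conway's work on the Leech lattice \cite{C}.
\begin{lemma}\label{integral}
Let $L\subset\R^Q$ be a lattice with $|a|^2\in\Z$ for all $a\in L$. Let $\tilde\Gamma$ be generated by the affine isometries preserving $L$ and by the inversions $\sigma_a$ in the unit spheres centred at the points $a\in L$. Then $\tilde\Gamma$ is discrete, and every point of $\tilde\Gamma\infty\cap\R^Q$ is at distance less than $1$ from $L$.
\end{lemma}
\begin{proof}
Equip $\Z\oplus L\oplus\Z$ with the integral bilinear form
$$[(p,b,q),(p',b',q')]=2\langle b,b'\rangle-pq'-p'q,$$
and call $q$ the level of $(p,b,q)$. Represent $x\in\R^Q$ by the ray through $(|x|^2,x,1)$, and $\infty$ by the ray through $e=(1,0,0)$. The affine symmetries of $L$ act by automorphisms of this lattice which fix $e$ and preserve levels. The inversion $\sigma_a$ acts by
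$$\sigma_av=v-[v,r_a]r_a,\qquad r_a=(|a|^2-1,a,1).$$
Hence $\tilde\Gamma$ is discrete. For $v=q(|x|^2,x,1)$ we have
\begin{equation}\label{roots}
[v,r_a]=q(1-|x-a|^2),\qquad[e,r_a]=-1,\qquad[r_a,r_b]=2-|a-b|^2.
\end{equation}

Let $\mathcal G$ be the set of vectors reached from $e$ by affine symmetries and by applications of the $\sigma_a$ which raise the level. Every $v\in\mathcal G\setminus\{e\}$ has positive level, and there is $b\in L$ such that $\sigma_bv$ lies in $\mathcal G$ and has lower level. By \eqref{roots}, the point represented by $v$ is at distance less than $1$ from $b$. So it is enough to prove that $\sigma_av\in\mathcal G$ for all $v\in\mathcal G$ and $a\in L$.

We use induction on the level $q$ of $v$. If $A:=[v,r_a]\le0$, there is nothing to prove. Otherwise $v\ne e$. Choose $b$ as above, so that $B:=[v,r_b]>0$. We may assume $a\ne b$. By \eqref{roots}, $|a-b|<2$, which leaves three cases.
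\begin{itemize}
\item If $|a-b|^2=1$, then $t=\sigma_a\sigma_b\sigma_a$ is the reflection in the bisector of $a$ and $b$, and it preserves $L$. By induction $\sigma_a\sigma_bv\in\mathcal G$, so $\sigma_av=t\sigma_a\sigma_bv\in\mathcal G$.
\item If $|a-b|^2=2$, then $\sigma_av=\sigma_b\sigma_a\sigma_bv$. The intermediate vectors have levels $q-B$ and $q-A-B$.
\item If $|a-b|^2=3$, then $\sigma_av=\sigma_b\sigma_a\sigma_b\sigma_a\sigma_bv$. The intermediate vectors have levels $q-B$, $q-A-2B$, $q-2A-2B$ and $q-2A-B$.
\end{itemize}
In the last two cases all the listed levels are below $q$. The induction hypothesis therefore applies at each step, starting from $\sigma_bv\in\mathcal G$.
\end{proof}

\subsection{Examples}
Suppose that the covering radius in Corollary \ref{cor} equals $1$. Then every point $\xi\in\overline K$ with $|\xi|=1$ is neutral. Indeed, $\iota\xi=O\xi$ is again at distance $1$ from $L$, so (F) can be iterated without leaving the unit sphere. Thus no iterate of any map below is uniformly expanding.
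\begin{itemize}
\item \emph{Lipschitz quaternions.} Take $L=\Z^4$ and $\iota x=x^{-1}$. The Gauss map of the cube $[-\frac12,\frac12]^4$ has an exact invariant probability measure equivalent to Lebesgue measure. By Birkhoff's theorem, every block of digits has an almost surely constant frequency, which is positive if its cylinder has positive volume.
\item \emph{The Leech lattice.} This even lattice has covering radius $\sqrt2$ \cite{CPS}. After scaling by $1/\sqrt2$, it satisfies the hypotheses of Corollary \ref{cor}. We obtain an exact nearest-integer continued fraction on $\R^{24}$, whose neutral points are the deep holes adjacent to the origin.
\item \emph{The algorithm of J. Hurwitz.} For $L=(1+i)\Z[i]$ and $\iota z=1/z$, we recover the ergodicity and the finiteness of the invariant measure known from \cite{T}.
\item \emph{The even continued fraction.} For $L=2\Z$ and $\iota x=-1/x$, the invariant density on $(-1,1)$ is $1/(1-x^2)$. So the condition $X\ne\R$ in Theorem \ref{main} cannot be dropped, and on the line the exponent in the bound for $h_i$ is attained.
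\end{itemize}

\end{document}
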